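\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\title{Several collinear sets, point-plane frameworks, and symbolic determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eftekhari, Jackson, Nixon, Schulze, Tanigawa and Whiteley characterised the graphs that have an infinitesimally rigid realisation in the plane in which one prescribed set of joints is collinear. We extend their counting condition to any number of collinear sets, provided that all but one of the sets induce connected subgraphs and no joint lies in three of them. For minimal rigidity we allow more general overlaps.

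We also show that neither the connectivity hypothesis nor the restriction to the plane can be removed without derandomising identity testing for symbolic determinants. For two arbitrary collinear sets in the plane, and for a single set on a hyperplane of $\R^d$ with $d\geq 3$, the problem is polynomial-time equivalent to Edmonds' problem. In particular this holds for the generic rigidity of point-plane frameworks in $3$-space.
\end{abstract}

\section{Introduction}

Whether a bar-joint framework with generic joints is infinitesimally rigid depends only on its graph. The rigid graphs in the plane were determined by Pollaczek-Geiringer \cite{PG} and Laman \cite{La}, and recent preprints give a characterisation \cite{Graver} and a deterministic polynomial algorithm \cite{Alg} in $3$-space. Much less is known when the joints are required to be in special position. The simplest such requirement is that given sets of joints lie on lines or hyperplanes.

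Whiteley \cite{Wh} characterised minimal rigidity in the plane for any number of collinear sets, when each set is connected by bars along its own line; see also \cite{JJpin,LSO}. Without connectivity, Jackson and Jord\'an \cite{JJ} settled the case of three collinear joints. Eftekhari et al.\ \cite{EJ} then showed that a framework with a set $X$ of joints on a hyperplane is equivalent, at first order, to a point-hyperplane framework in which the vertices of $X$ represent hyperplanes. Together with the theorem of Jackson and Owen \cite{JO} on point-line frameworks, this gave them a counting characterisation for one collinear set of any size (Theorem~\ref{thm:old} below).

One would like a theorem of the same kind for any number of lines, and for a hyperplane in higher dimensions. The second question is the problem on point-hyperplane frameworks that was left open in \cite{JO}. This paper addresses both questions.

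In Section~\ref{sec:plane} we add to the collinear set $X$ any number of further collinear sets, each of which induces a connected subgraph. When no vertex lies in three of the sets, we obtain a counting characterisation of rigidity, a formula for the maximum rank, and a polynomial algorithm (Theorem~\ref{thm:main}). When the sets overlap arbitrarily outside $X$, we characterise independence, and hence minimal rigidity (Theorem~\ref{thm:indep}). The latter is a common generalisation of the theorems of Whiteley and of Eftekhari et al. The proofs do not use the theorem of Jackson and Owen, and so give a short proof of it.

In Section~\ref{sec:hard} we explain why the extension stops there. \emph{Edmonds' problem} \cite{Ed} asks whether a given square matrix of integer affine-linear forms has a nonzero determinant. No deterministic polynomial algorithm for it is known, and finding one would prove new circuit lower bounds \cite{KI}. We show that each of the following is polynomial-time equivalent to it (Theorem~\ref{thm:hard}).
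\begin{itemize}
\item Rigidity in the plane with two disjoint collinear sets, when neither is assumed to be connected.
\item Rigidity in $\R^d$ with one set on a hyperplane, for each $d\geq 3$. Thus one coplanar set changes the nature of the problem in $3$-space.
\item Fixed-normal rigidity of point-line frameworks whose lines are partitioned into parallel classes. This is a problem of Jackson and Owen recorded in \cite[Section 5]{EJ}.
\end{itemize}

Several of our tools come from earlier work. The use of Dilworth truncation for plane rigidity is due to Lov\'asz and Yemini \cite{LY} and also appears in \cite[Section 4.3]{EJ}. The two-level form of our rank function is that of \cite{JO}. Encoding arithmetic by incidences goes back to von Staudt, and encoding computations by linear systems is in the spirit of Valiant \cite{Va}.

\section{Frameworks in homogeneous coordinates}\label{sec:hom}

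We recall the transfer of \cite{EJ} in a convenient form. Throughout, $G=(V,E)$ is a simple graph, with $|V|\geq d+1$ when we work in dimension $d$. Given $\hat p:V\to\R^{d+1}\sm\{0\}$, a \emph{motion} of $(G,\hat p)$ is a map $m:V\to\R^{d+1}$ with
\begin{equation}\label{eq:hom}
\langle \hat p_v,m_v\rangle=0\quad(v\in V),\qquad
\langle \hat p_u,m_v\rangle+\langle \hat p_v,m_u\rangle=0\quad(uv\in E).
\end{equation}
The \emph{rank} of $(G,\hat p)$ is $d|V|$ minus the dimension of the space of motions. The framework is \emph{independent} if its rank is $|E|$, and \emph{infinitesimally rigid} if its rank is $d|V|-\binom{d+1}{2}$, which is the largest possible value. The motions $m_v=K\hat p_v$ with $K$ skew-symmetric are \emph{trivial}.

Let $X\subseteq V$. Suppose that $\hat p_v=(p_v,1)$ for $v\notin X$ and $\hat p_w=(a_w,0)$ for $w\in X$. Writing $m_v=(\dot p_v,-\langle p_v,\dot p_v\rangle)$ and $m_w=(\dot a_w,\dot r_w)$ turns (\ref{eq:hom}) into
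\begin{align}
\langle p_u-p_v,\dot p_u-\dot p_v\rangle&=0 &&(uv\in E;\ u,v\notin X),\label{eq:pp}\\
\langle p_u,\dot a_w\rangle+\langle \dot p_u,a_w\rangle+\dot r_w&=0 &&(uw\in E;\ u\notin X,\ w\in X),\label{eq:pl}\\
\langle a_w,\dot a_{w'}\rangle+\langle \dot a_w,a_{w'}\rangle&=0 &&(ww'\in E;\ w,w'\in X),\label{eq:ll}\\
\langle a_w,\dot a_w\rangle&=0 &&(w\in X).\label{eq:unit}
\end{align}
This is the system of a \emph{point-hyperplane framework} in which $w\in X$ is a hyperplane with normal $a_w$. For $X=\emptyset$ it is the system of a bar-joint framework. We will use three elementary facts.
\begin{itemize}
\item The rank is unchanged when each $\hat p_v$ is replaced by $\mu_vB\hat p_v$, with $\mu_v\neq0$ and $B$ invertible: replace $m_v$ by $\mu_vB^{-T}m_v$. So we may apply projective transformations, and normals need not be unit vectors.
\item A sufficiently small perturbation of $\hat p$ does not decrease the rank.
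\item A complete graph on $d+1$ vertices with linearly independent vectors has only trivial motions. If we fix such a subgraph and call it the \emph{ground}, then the framework is infinitesimally rigid if and only if no nonzero motion vanishes on the ground.
\end{itemize}
By the first two facts, $G$ has an infinitesimally rigid bar-joint realisation with $X$ on a hyperplane if and only if it has an infinitesimally rigid point-hyperplane realisation with $X$ as its set of hyperplanes \cite[Corollary 2.4]{EJ}.

For a set $A$ of edges let $V(A)$ be the set of their ends, and put $\nu_Z(A)=|V(A)\cap Z|$. The following is the result that we extend.

\begin{theorem}[{\cite[Theorem 2.5]{EJ}}]\label{thm:old}
Let $X\subseteq V$. Then $G$ has an infinitesimally rigid realisation in $\R^2$ with $X$ collinear if and only if some $E'\subseteq E$ with $|E'|=2|V|-3$ satisfies
\[
|A|\leq\sum_{j=1}^s\bigl(2\nu_{V\sm X}(A_j)+\nu_X(A_j)-2\bigr)+\nu_X(A)-1
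\]
for every nonempty $A\subseteq E'$ and every partition $\{A_1,\dots,A_s\}$ of $A$.
\end{theorem}

\section{Combinatorial characterisations for several collinear sets}\label{sec:plane}

A \emph{pattern} in $G$ is a list $(X;Y_1,\dots,Y_k)$ of subsets of $V$, where $k\geq0$ and $X$ may be empty, such that:
\begin{itemize}
\item any two of the $k+1$ sets have at most one common vertex, and no vertex of $X$ lies in two of the sets $Y_i$;
\item each $Y_i$ has at least two vertices and induces a connected subgraph $G[Y_i]$.
\end{itemize}
Nothing is assumed about $G[X]$. A realisation $p:V\to\R^2$ is \emph{proper} if it is injective and there are distinct lines $L_0,L_1,\dots,L_k$ with $p(X)\subseteq L_0$ and $p(Y_i)\subseteq L_i$. If the sets are disjoint, then any realisation in which each set is collinear can be perturbed to a proper one.

An edge is \emph{inner} if both its ends lie in the same $Y_i$, and \emph{outer} otherwise. Let $E_0$ be the set of outer edges; it includes the edges of $G[X]$. For $A\subseteq E_0$, let $\nu_t(A)$ be the number of vertices of $V(A)$ that lie in exactly $t$ of the sets $X,Y_1,\dots,Y_k$, and let $\kappa(A)$ be the number of sets $Y_i$ that meet $V(A)$. Put
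\[
f(A)=2\nu_0(A)+\nu_1(A)+\kappa(A)-2,\qquad
\hat f(A)=\min\sum_{j}f(A_j),
\]
where the minimum is over all partitions $\{A_j\}$ of $A$.

\begin{theorem}\label{thm:main}
Let $(X;Y_1,\dots,Y_k)$ be a pattern in $G$ such that no vertex lies in three of the sets. Then the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has an infinitesimally rigid proper realisation in $\R^2$.
\item[(b)] Some $E'\subseteq E_0$ with $|E'|=2|V|-3-\sum_i(|Y_i|-1)$ satisfies
\[
|A|\leq\sum_{j=1}^s f(A_j)+\nu_X(A)-1
\]
for every nonempty $A\subseteq E'$ and every partition $\{A_1,\dots,A_s\}$ of $A$.
\end{itemize}
Moreover, the maximum rank of a proper realisation of $G$ is
\begin{equation}\label{eq:maxrank}
\sum_{i=1}^k(|Y_i|-1)+\min\sum_h\bigl(\hat f(B_h)+\nu_X(B_h)-1\bigr),
\end{equation}
where the minimum is over all partitions $\{B_h\}$ of $E_0$. It can be computed in deterministic polynomial time.
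\end{theorem}

The case $k=0$ is Theorem~\ref{thm:old}. As an illustration, take $K_{3,3}$ with sides $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$, and let $X=\{u_1,v_1,u_2\}$ and $Y_1=\{v_2,u_3,v_3\}$. There are seven outer edges, so $E'=E_0$ is the only choice in (b). Let $A_1$ be the cycle $u_1v_2u_2v_3$, and let $A_2=\{u_1v_1\}$ and $A_3=\{u_2v_1\}$. Their union $A$ has six edges, whereas the right hand side in (b) is $3+0+0+3-1=5$. So there is no rigid proper realisation, although either set alone can be made collinear without losing rigidity. This agrees with the conic criterion of Bolker and Roth \cite{BR}.

For independence we can drop the restriction on overlaps outside $X$. For nonempty $Z\subseteq V$ put
\[
g(Z)=2|Z\sm X|+|Z\cap X|-2-\sum_{i=1}^k\max\{0,|Z\cap Y_i|-1\}.
\]

\begin{theorem}\label{thm:indep}
Let $(X;Y_1,\dots,Y_k)$ be a pattern in $G$. Then $G$ has an independent proper realisation in $\R^2$ if and only if
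\begin{itemize}
\item[(i)] each $G[Y_i]$ is a tree,
\item[(ii)] $g(Z)\geq1$ for all $Z\subseteq V\sm X$ with $|Z|\geq2$, and
\item[(iii)] $|A|\leq\sum_{j=1}^s g(Z_j)+\nu_X(A)-1$ for every nonempty $A\subseteq E_0$, every partition $\{A_1,\dots,A_s\}$ of $A$, and all sets $Z_j$ with $V(A_j)\subseteq Z_j\subseteq V$.
\end{itemize}
These conditions can be checked in deterministic polynomial time.
\end{theorem}

Adding the condition $|E|=2|V|-3$ characterises minimal rigidity. When $X=\emptyset$ and $E_0=\emptyset$ we recover Whiteley's theorem \cite{Wh}.

We collect the matroid tools in Section~\ref{sub:matroid}, describe the motions of a proper realisation in Section~\ref{sub:motions}, and prove both theorems in Section~\ref{sub:proofs}.

\subsection{Matroid preliminaries}\label{sub:matroid}

Let $W$ be a finite-dimensional real vector space. For $z\in W$, let $H_z\subseteq W^*$ be the space of linear forms that vanish at $z$. We say that a statement holds for \emph{generic} $z$ if it holds outside a proper algebraic subset of $W$.

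\begin{lemma}[Lov\'asz \cite{Lo}]\label{lem:lovasz}
Let $(U_e)_{e\in F}$ be a finite family of nonzero subspaces of $W^*$. For generic $z\in W$,
\[
\dim\sum_{e\in F}(U_e\cap H_z)=\min\sum_j\Bigl(\dim\sum_{e\in F_j}U_e-1\Bigr),
\]
where the minimum is over all partitions $\{F_j\}$ of $F$.
\end{lemma}

Let $\cL$ be a finite set, with a nonzero vector $n_\ell\in\R^2$ for each $\ell\in\cL$. For $S\subseteq\cL$, let $D_S$ be the space of linear forms $y\mapsto\sum_{\ell\in S}\omega_\ell y_\ell$ on $\R^\cL$ with $\sum_{\ell\in S}\omega_\ell n_\ell=0$. The forms in $D_S$ all vanish at $y$ if and only if the lines $\langle n_\ell,x\rangle=y_\ell$, $\ell\in S$, have a common point. If the vectors $n_\ell$, $\ell\in S$, span $\R^2$, then $\dim D_S=|S|-2$.

The next lemma is a form of Whiteley's theorem on scenes \cite{Wh}. We include its short proof.

\begin{lemma}\label{lem:conc}
Let $S_1,\dots,S_N$ be subsets of $\cL$, each of size at least two, and write $S_J=\bigcup_{h\in J}S_h$. If $n_\ell=(t_\ell,1)$ with $t\in\R^\cL$ generic, then
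\[
\dim\sum_{h=1}^N D_{S_h}=\min\sum_{J\in\mathcal J}(|S_J|-2),
\]
where the minimum is over all partitions $\mathcal J$ of $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $C_S$ be the space of forms supported on $S$ whose coefficients sum to zero, so that $D_S=C_S\cap H_t$. We have $\dim\sum_{h\in J}C_{S_h}=|S_J|-\gamma(J)$, where $\gamma(J)$ is the number of components of the hypergraph $\{S_h:h\in J\}$. By Lemma~\ref{lem:lovasz}, the required dimension is the minimum of $\sum_J(|S_J|-\gamma(J)-1)$. Each term is at most $|S_J|-2$, with equality when $\gamma(J)=1$. Splitting a part $J$ into its components replaces its term by $|S_J|-2\gamma(J)$, which is no larger. Hence the two minima agree.
\end{proof}

\subsection{The motions of a proper realisation}\label{sub:motions}

Fix a pattern and put $P=V\sm X$. Extend $Y_1,\dots,Y_k$ to a list $\cL$ by adding as few singletons as possible, with repetition allowed, so that each vertex of $P$ lies in at least two members and each $w\in X$ lies in exactly one member $\ell(w)$. The members $\ell(w)$, $w\in X$, are distinct. Let $S_v\subseteq\cL$ be the set of members containing $v$. Write $S_Z=\bigcup_{v\in Z}S_v$, and $S_e=S_u\cup S_v$ for a pair $e=uv$. Double counting gives
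\begin{equation}\label{eq:double}
\sum_{v\in Z}|S_v|-|S_Z|=\sum_{i}\max\{0,|Z\cap Y_i|-1\},
\end{equation}
and therefore
\begin{equation}\label{eq:g}
g(Z)=|S_Z|-2-\sum_{v\in Z\cap P}(|S_v|-2).
\end{equation}

Consider a proper realisation. We may move $L_0$ slightly so that it misses $p(P)$. In doing so we slide each $w\in X$ along $L_i$ if $w\in Y_i$, and along any line transversal to $L_0$ otherwise. The realisation stays proper and its rank does not decrease. Now send $L_0$ to infinity, so that $\hat p_v=(p_v,1)$ for $v\in P$ and $\hat p_w=(a_w,0)$ for $w\in X$.

For each singleton in $\cL$, choose a line through its vertex that differs from $L_0$ and from the other lines used at that vertex. Every $\ell\in\cL$ now has a line $\langle n_\ell,x\rangle=c_\ell$. We scale $a_w$ so that $a_w^\perp=n_{\ell(w)}$, where $\perp$ denotes rotation by $\pi/2$. The normals satisfy:
\begin{itemize}
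\item[(N)] for each $v\in P$ the vectors $n_\ell$, $\ell\in S_v$, are pairwise linearly independent, and so are the vectors $n_{\ell(w)}$, $w\in X$.
\end{itemize}
Put
\[
D_P=\sum_{v\in P}D_{S_v},\qquad \delta=\sum_{v\in P}(|S_v|-2)-\dim D_P\geq0,
\]
and let $\cD\subseteq\R^\cL$ be the common kernel of the forms in $D_P$. For $y\in\cD$ and $v\in P$, the lines $\langle n_\ell,x\rangle=y_\ell$, $\ell\in S_v$, meet in a unique point $q_v(y)$, which depends linearly on $y$. We have $c\in\cD$ and $p_v=q_v(c)$.

Let $W=\cD\oplus\R^X$, with elements $(y,\lambda)$. For an outer edge $e$, let $U_e\subseteq W^*$ be spanned by the restrictions to $\cD$ of the forms in $D_{S_e}$, together with the coordinates $\lambda_w$ for the ends $w$ of $e$ in $X$. For any set $B$ of pairs of vertices put
\[
\rho(B)=\dim\Bigl(D_P+\sum_{e\in B}D_{S_e}\Bigr)-\dim D_P.
\]
Then $\dim\sum_{e\in B}U_e=\rho(B)+\nu_X(B)$ for $B\subseteq E_0$. The objects $\delta$, $W$, $U_e$ and $\rho$ depend only on the normals. Finally, let $H=H_{(c,\mathbf 1)}$, where $\mathbf 1\in\R^X$ is the all-ones vector, and put
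\[
\rk(A)=\dim\sum_{e\in A}(U_e\cap H)\qquad(A\subseteq E_0).
\]

\begin{lemma}\label{lem:rank}
Each $U_e\cap H$ has dimension at most one, and
\begin{equation}\label{eq:rank}
\rank(G,\hat p)=\sum_{i=1}^k(|Y_i|-1)-\delta+\rk(E_0).
\end{equation}
For every nonempty $A\subseteq E_0$ we have $\rk(A)\leq\rho(A)+\nu_X(A)-1$. If $\delta=0$, then $\rho(A)\leq\sum_j g(Z_j)$ for every partition $\{A_j\}$ of $A$ and all $Z_j\supseteq V(A_j)$.
\end{lemma}

\begin{proof}
We solve (\ref{eq:unit}) and change variables by setting
\[
q_v=\dot p_v^{\,\perp}\quad(v\in P),\qquad
\dot a_w=-\lambda_w n_{\ell(w)},\quad
\dot r_w=\lambda_wc_{\ell(w)}-y_{\ell(w)}\quad(w\in X).
\]
By injectivity and (N), equations (\ref{eq:pp})--(\ref{eq:ll}) become
\begin{align}
q_u-q_v&\in\R\,(p_u-p_v),\label{eq:pp2}\\
\langle n_\ell,q_u\rangle-y_\ell&=\lambda_w\bigl(\langle n_\ell,p_u\rangle-c_\ell\bigr)\qquad(\ell=\ell(w)),\label{eq:pl2}\\
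\lambda_w&=\lambda_{w'}.\label{eq:ll2}
\end{align}
For an inner edge in $\ell=Y_i$, these read $\langle n_\ell,q_u\rangle=\langle n_\ell,q_v\rangle$ or $\langle n_\ell,q_u\rangle=y_\ell$. Each member of $\cL$ induces a connected subgraph. So the inner edges are satisfied exactly when the values $y_{\ell(w)}$ extend to a vector $y\in\R^\cL$, necessarily unique, with $\langle n_\ell,q_v\rangle=y_\ell$ for all $v\in P$ and $\ell\in S_v$. This says that $y\in\cD$ and $q_v=q_v(y)$. Thus $W$ is the space of motions of the graph of inner edges.

Now let $e$ be an outer edge. A space of linear forms on $\cD$ is determined by its common kernel, and we use this to identify $U_e$.
\begin{itemize}
\item If $e=uv$ with $u,v\in P$, the lines indexed by $S_e$ are concurrent exactly when $q_u(y)=q_v(y)$. So $U_e$ is spanned by the two coordinates of $q_u(y)-q_v(y)$.
\item If $e=uw$ with $u\in P$ and $w\in X$, then $U_e$ is spanned by $\lambda_w$ and $\langle n_{\ell(w)},q_u(y)\rangle-y_{\ell(w)}$.
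\item If $e=ww'$ with $w,w'\in X$, then $U_e$ is spanned by $\lambda_w$ and $\lambda_{w'}$.
\end{itemize}
In each case $U_e$ is spanned by two forms that do not both vanish at $(c,\mathbf 1)$. The equation of $e$ in (\ref{eq:pp2})--(\ref{eq:ll2}) says that the pair of their values at $(y,\lambda)$ is a multiple of the pair of their values at $(c,\mathbf 1)$. Equivalently, $U_e\cap H$ vanishes at $(y,\lambda)$. Hence $\dim(U_e\cap H)\leq1$, and the motions of $(G,\hat p)$ form a space of dimension $\dim W-\rk(E_0)$. By (\ref{eq:double}) with $Z=V$,
\[
2|V|-\dim W=2|P|+|X|-|\cL|+\dim D_P=\sum_i(|Y_i|-1)-\delta,
\]
which proves (\ref{eq:rank}). The bound on $\rk(A)$ holds because $\sum_{e\in A}U_e\not\subseteq H$.

Suppose that $\delta=0$, so that the sum defining $D_P$ is direct. If $Z\supseteq V(A_j)$, then $D_{S_Z}$ contains $D_{S_e}$ for $e\in A_j$ and $D_{S_v}$ for $v\in Z\cap P$. By (N) it has dimension $|S_Z|-2$. Hence
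\[
\rho(A_j)\leq\dim D_{S_Z}-\sum_{v\in Z\cap P}\dim D_{S_v}=g(Z)
\]
by (\ref{eq:g}). The last assertion follows since $\rho$ is subadditive.
\end{proof}

We next construct a realisation in which these bounds are attained.

\begin{lemma}\label{lem:generic}
Suppose that condition (ii) of Theorem~\ref{thm:indep} holds, and let $n_\ell=(t_\ell,1)$ with $t$ generic. Then $\delta=0$, and for every nonempty set $B$ of pairs there are a partition $\{B_j\}$ of $B$ and sets $Z_j\supseteq V(B_j)$ with $\rho(B)\geq\sum_jg(Z_j)$. Moreover, there is a proper realisation with these normals such that, for every $A\subseteq E_0$,
\begin{equation}\label{eq:rk}
\rk(A)=\min\sum_h\bigl(\rho(B_h)+\nu_X(B_h)-1\bigr),
\end{equation}
where the minimum is over all partitions $\{B_h\}$ of $A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conc} to the sets $S_v$, $v\in P$, together with the sets $S_e$, $e\in B$. Consider a part of a minimising partition, consisting of $P'\subseteq P$ and $B'\subseteq B$, and put $Z=P'\cup V(B')$. By (\ref{eq:g}) this part contributes
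\[
|S_Z|-2\geq g(Z)+\sum_{v\in P'}(|S_v|-2).
\]
If $B'=\emptyset$ then $g(Z)\geq0$, by (ii) or because $Z$ is a single vertex of $P$. Summing over the parts gives $\delta=0$ when $B=\emptyset$, and then gives the bound on $\rho(B)$ in general.

If $B$ is a single pair $uv$ in $P$, the set $Z$ obtained in this way lies in $P$, so $\rho(B)\geq1$ by (ii). Thus $q_u$ and $q_v$ are different linear maps on $\cD$. Also, each $U_e$ is nonzero.

Choose $(c,\zeta)\in W$ generic. Then the points $p_v=q_v(c)$, $v\in P$, are distinct, all $\zeta_w$ are nonzero, and the formula of Lemma~\ref{lem:lovasz} holds for each family $(U_e)_{e\in A}$. Dividing each coordinate $\lambda_w$ by $\zeta_w$ preserves every $U_e$ and takes $(c,\zeta)$ to $(c,\mathbf 1)$. This gives (\ref{eq:rk}).

Place each $w\in X$ at the point at infinity of the line of $\ell(w)$. The normals are pairwise independent, so all the lines and all the vertices are distinct. A projective transformation which brings every vertex into $\R^2$ gives a proper realisation.
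\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:indep}}\label{sub:proofs}

We use two standard algorithmic facts \cite[Chapters 45 and 48]{Sc}. Given an evaluation oracle for a submodular function $\phi$, one can in polynomial time minimise $\phi$, and compute the minimum of $\sum_j\phi(A_j)$ over all partitions $\{A_j\}$ of a given set.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Take an independent proper realisation and prepare it as in Section~\ref{sub:motions}. There are at least $\sum_i(|Y_i|-1)$ inner edges, and $\rk(E_0)\leq|E_0|$. So (\ref{eq:rank}) implies that (i) holds, that $\delta=0$, and that $\rk(A)=|A|$ for all $A\subseteq E_0$. Lemma~\ref{lem:rank} now gives (iii).

Let $Z\subseteq P$ with $|Z|\geq2$. The direct sum of the spaces $D_{S_v}$, $v\in Z$, lies in $D_{S_Z}$ and vanishes at $c$. The space $D_{S_Z}$ does not vanish at $c$, since the points $p_v$ are distinct. The inclusion is therefore strict, and (\ref{eq:g}) gives (ii).

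Conversely, assume (i)--(iii) and take the realisation of Lemma~\ref{lem:generic}. By that lemma and (iii),
\begin{equation}\label{eq:sub}
|B|\leq\rho(B)+\nu_X(B)-1\qquad(\emptyset\neq B\subseteq E_0).
\end{equation}
Hence $\rk(E_0)=|E_0|$ by (\ref{eq:rk}), and the realisation is independent by (i) and (\ref{eq:rank}).

The function $g$ is submodular by (\ref{eq:g}), so (ii) can be checked by one minimisation for each pair of vertices. Given (i) and (ii), the argument above shows that (iii) is equivalent to (\ref{eq:sub}) for generic normals. The function $\rho$ is submodular and can be evaluated using Lemma~\ref{lem:conc}. So (\ref{eq:sub}) can be checked by one minimisation for each outer edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $|S_v|=2$ for all $v\in P$. Thus $D_P=0$, $\delta=0$ and $g(Z)=|S_Z|-2$. Condition (ii) holds because $S_u\neq S_v$ for distinct $u,v\in P$. Counting the singletons and the sets $Y_i$ in $S_{V(A)}$ separately shows that $f(A)=|S_{V(A)}|-2=g(V(A))$.

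For $A\subseteq E_0$, let $R(A)$ be the minimum of $\sum_h(\hat f(B_h)+\nu_X(B_h)-1)$ over all partitions of $A$. Lemma~\ref{lem:rank} and the subadditivity of $\rk$ give $\rk\leq R$ for every proper realisation, once prepared as in Section~\ref{sub:motions}. For the realisation of Lemma~\ref{lem:generic} we have $\rho=\hat f$ by Lemma~\ref{lem:conc}, and hence $\rk=R$. Together with (\ref{eq:rank}), this proves (\ref{eq:maxrank}).

In particular $R$ is the rank function of a family of vectors indexed by $E_0$. So (a) holds if and only if some $E'\subseteq E_0$ of the size given in (b) has $R(E')=|E'|$. This equality holds if and only if $|A|\leq\hat f(A)+\nu_X(A)-1$ for all nonempty $A\subseteq E'$, which is the condition in (b).

Both $f$ and $\hat f+\nu_X-1=\rho+\nu_X-1$ are submodular. Therefore $\hat f$, and then $R$, can be evaluated in polynomial time.
\end{proof}

\section{Connection to symbolic determinants}\label{sec:hard}

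An instance of Edmonds' problem is a matrix $M(t)=M_0+t_1M_1+\dots+t_NM_N$, where the $M_l$ are $n\times n$ integer matrices. The question is whether $\det M(t)$ is a nonzero polynomial.

Following \cite{EJ}, a point-line graph is \emph{naturally bipartite} if every edge joins a point to a line. Given normals $a_w$ for its lines, it is \emph{fixed-normal rigid} if the system
\[
\langle\dot p_u,a_w\rangle+\dot r_w=0\qquad(uw\in E)
\]
has only the two-dimensional space of solutions given by translations.

\begin{theorem}\label{thm:hard}
Each of the following problems is polynomial-time equivalent to Edmonds' problem.
\begin{itemize}
\item[(a)] Given $G$ and disjoint $X,Y\subseteq V$, decide whether $G$ has an infinitesimally rigid realisation in $\R^2$ in which $X$ is collinear and $Y$ is collinear.
\item[(b)] For any fixed $d\geq3$: given $G$ and $X\subseteq V$, decide whether $G$ has an infinitesimally rigid realisation in $\R^d$ with $X$ on a hyperplane. Equivalently, decide whether a generic point-hyperplane framework in $\R^d$ is infinitesimally rigid.
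\item[(c)] Given a naturally bipartite point-line graph and a partition of its lines into classes, decide whether it is fixed-normal rigid when each class is given a common generic normal.
\end{itemize}
This remains true in (a) and (b) when $|E|=d|V|-\binom{d+1}2$, with $d=2$ in (a). It remains true in (c) when only two classes contain more than one line.
\end{theorem}

By Theorem~\ref{thm:main}, problem (a) is solvable in polynomial time as soon as one of $G[X]$ and $G[Y]$ is connected.

Theorem~\ref{thm:hard} is also an obstruction to counting characterisations. When $|E|=2|V|-3$, failure of the condition in Theorem~\ref{thm:old} is certified by a single violated inequality. Suppose that (a) or (b) had a characterisation with polynomially checkable certificates of this kind. Then the vanishing of symbolic determinants would be in NP. By Kabanets and Impagliazzo \cite{KI}, it would follow that $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or that the permanent has no arithmetic formulas of polynomial size.

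We first reduce Edmonds' problem to linear systems of a special form, and then realise these systems by frameworks.

\subsection{Slope systems}

A \emph{slope system} has unknowns $x_i$ $(i\in I)$, $y_j$ $(j\in J)$ and $r_\gamma$ $(\gamma\in\Gamma)$, and a list of equations of the form
\begin{equation}\label{eq:slope}
y_j=s_\gamma x_i+r_\gamma\qquad(i\in I\cup\{0\},\ j\in J\cup\{0\},\ \gamma\in\Gamma),
\end{equation}
where $x_0=y_0=0$. The coefficients $s_\gamma$ are its \emph{slopes}. The system is \emph{square} if it has as many equations as unknowns.

\begin{lemma}\label{lem:slope}
From $M(t)$ one can construct in polynomial time a square slope system whose solution space, for slopes that are algebraically independent over $\mathbb Q$, has dimension equal to the corank of $M(t)$ over $\mathbb Q(t)$.
\end{lemma}

\begin{proof}
Take $J=I$, reserve an index $*\in\Gamma$, and include the equations $y_i=s_*x_i+r_*$ for all $i\in I\cup\{0\}$. These $|I|+1$ equations say that $r_*=0$ and $y_i=s_*x_i$, so they eliminate $|I|+1$ unknowns. Any further equation (\ref{eq:slope}) then reads
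\begin{equation}\label{eq:affine}
x_j=t_\gamma x_i+z_\gamma,
\end{equation}
where the $t_\gamma=s_\gamma/s_*$ are algebraically independent and the $z_\gamma=r_\gamma/s_*$ are unknowns. It suffices to build a square system of equations (\ref{eq:affine}). We call the $x_i$ \emph{registers}, including $x_0=0$.

For $\gamma=1,\dots,N+1$, include (\ref{eq:affine}) with $i=j=0$. This eliminates $z_\gamma$. We can now impose $x_j=t_\gamma x_i$ for any registers and any $\gamma\leq N+1$. Write $\sigma=t_{N+1}$.

To obtain addition we use the fact that a commutator of affine maps of the line is a translation. Take a new index $\gamma$ and any registers $\xi,\eta$. Introduce three new registers $x',x'',x'''$ and the four equations
\[
x'=t_\gamma\xi+z_\gamma,\qquad x''=\sigma x',\qquad x'''=\sigma\eta,\qquad x''=t_\gamma x'''+z_\gamma .
\]
The first three determine the new registers, and the fourth becomes
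\[
\eta-\xi=\frac{\sigma-1}{\sigma t_\gamma}\,z_\gamma .
\]
Do the same for a second pair $\xi',\eta'$, with the same $\gamma$. Altogether we have added eight equations and seven unknowns. These unknowns are uniquely determined, and the net effect is the single equation
\[
\eta-\xi=\eta'-\xi'.
\]
Using the zero register, we can therefore define a new register to be the sum or the difference of two old ones, and we can require a register to vanish.

Start with $n$ registers forming a vector $\xi$. Compute the $n$ entries of $M(t)\xi$ by additions, subtractions and multiplications by $t_1,\dots,t_N$, using repeated doubling for the integer coefficients. This takes polynomially many steps. Each step adds as many equations as unknowns, and determines the new unknowns uniquely. Finally, require the $n$ entries to vanish. The resulting system is square, and its solution space is isomorphic to the kernel of $M(t)$.
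\end{proof}

In the next two subsections we fix a square slope system.

\subsection{Two collinear sets}

Construct a graph $G$ with disjoint sets $X,Y$ as follows.
\begin{itemize}
\item The ground is a triangle on $o$, $u_0\in X$ and $w_0\in Y$.
\item For each $i\in I$, $j\in J$ and $\gamma\in\Gamma$, add a vertex $u_i\in X$, $w_j\in Y$ and $v_\gamma$, respectively. Join each of these vertices to $o$.
\item For each equation $e$ of the form (\ref{eq:slope}), add vertices $u_e\in X$ and $w_e\in Y$, the triangle $u_ew_ev_\gamma$, and the edges $u_eu_i$ and $w_ew_j$.
\end{itemize}
The vertices $o$ and $v_\gamma$ lie in neither set. Each unknown contributes one vertex and one edge, and each equation contributes two vertices and five edges. Hence $|E|=2|V|-3$.

Any realisation with $X$ and $Y$ collinear can be perturbed so that the two lines cross, and then mapped affinely so that they are the coordinate axes. So the maximum rank is attained when $X$ lies on the first axis, $Y$ lies on the second, and all remaining coordinates are algebraically independent.

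\begin{lemma}\label{lem:two}
For such a realisation, the space of motions that vanish on the ground is isomorphic to the solution space of the slope system, with algebraically independent slopes.
\end{lemma}

\begin{proof}
Write $p(v_\gamma)=(\alpha_\gamma,\beta_\gamma)$. Let $x_i$ be the first coordinate of $\dot p(u_i)$, let $y_j$ be the second coordinate of $\dot p(w_j)$, and put $r_\gamma=\langle\dot p(v_\gamma),p(v_\gamma)\rangle/\beta_\gamma$. By genericity, any value of one of these scalars extends uniquely to a velocity of its vertex that satisfies the edge to $o$.

The triangle $u_ew_ev_\gamma$ moves by a trivial motion $z\mapsto\tau+\theta z^\perp$. The first coordinate of the velocity of $u_e$ is $\tau_1$, and the second coordinate of the velocity of $w_e$ is $\tau_2$. So the edges $u_eu_i$ and $w_ew_j$ say that $\tau=(x_i,y_j)$. The remaining condition is $\dot p(v_\gamma)=\tau+\theta p(v_\gamma)^\perp$. It has a solution $\theta$, which is then unique, if and only if
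\[
\beta_\gamma r_\gamma=\alpha_\gamma x_i+\beta_\gamma y_j .
\]
This is (\ref{eq:slope}) with $s_\gamma=-\alpha_\gamma/\beta_\gamma$.
\end{proof}

\subsection{One coplanar set}

We work with point-plane frameworks in $\R^3$ in which the coordinates of all points and normals are algebraically independent. These have maximum rank. We use the same symbol for a plane-vertex and its normal. A trivial motion has the form
\[
\dot p=\omega\times p+\tau,\qquad \dot a=\omega\times a,\qquad \dot r=-\langle\tau,a\rangle .
\]

Let $u,v$ be point-vertices and let $a$ be a plane-vertex. An \emph{$a$-link} between $u$ and $v$ consists of a new point $z$, four new planes $b_1,\dots,b_4$, complete graphs on $\{u,z,b_1,b_2\}$ and $\{z,v,b_3,b_4\}$, and the four edges $ab_h$. It has five new vertices and sixteen edges.

\begin{lemma}\label{lem:link}
Suppose that $\dot a=0$. Velocities $\dot p_u,\dot p_v$ extend to a motion of the $a$-link if and only if $\langle\dot p_u-\dot p_v,a\rangle=0$, and the extension is unique.
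\end{lemma}

\begin{proof}
Each of the two complete graphs moves trivially. If the first has angular velocity $\omega$, then the edges $ab_1$ and $ab_2$ say that $\omega$ lies in the span of $a,b_1$ and in the span of $a,b_2$. That is, $\omega=\mu a$ for a scalar $\mu$. Similarly the second has angular velocity $\mu'a$. So the extensions correspond bijectively to the pairs $(\mu,\mu')$ with
\[
\dot p_v-\dot p_u=\mu\,a\times(p_z-p_u)+\mu'\,a\times(p_v-p_z).
\]
The vectors $a$, $p_z-p_u$ and $p_v-p_z$ are linearly independent. Hence the two cross products form a basis of the plane orthogonal to $a$.
\end{proof}

The point of a link is that it compares velocities in the direction $a$ without involving the offset velocity $\dot r$ of $a$. The same direction can therefore be used for many unrelated pairs. Construct a point-plane graph as follows.
\begin{itemize}
\item The ground is the complete graph on a point $o=u_0=w_0$ and three planes $a_1,a_2,a_3$.
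\item For each $i\in I$, add a point $u_i$ joined to $a_2,a_3$. For each $j\in J$, add a point $w_j$ joined to $a_1,a_3$. For each $\gamma\in\Gamma$, add a plane $b_\gamma$ joined to $a_1,a_2$.
\item For each equation $e$ of the form (\ref{eq:slope}), add a point $v_e$ joined to $a_3$ and $b_\gamma$, an $a_1$-link between $v_e$ and $u_i$, and an $a_2$-link between $v_e$ and $w_j$.
\end{itemize}
Each unknown contributes one vertex and two edges, and each equation contributes $11$ vertices and $34$ edges. Hence $|E|=3|V|-6$.

\begin{lemma}\label{lem:three}
The space of motions of this framework that vanish on the ground is isomorphic to the solution space of the slope system, with algebraically independent slopes.
\end{lemma}

\begin{proof}
Write $b_\gamma=\alpha_\gamma a_1+\beta_\gamma a_2+\varepsilon_\gamma a_3$. The edges at $u_i$ and $w_j$ to the ground leave one free parameter each, namely $x_i=\langle\dot p(u_i),a_1\rangle$ and $y_j=\langle\dot p(w_j),a_2\rangle$. The edges from $b_\gamma$ to the ground, together with (\ref{eq:unit}), force $\dot b_\gamma=0$. They leave the offset velocity of $b_\gamma$ free, and we write it as $-\beta_\gamma r_\gamma$.

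By Lemma~\ref{lem:link}, the two links at $v_e$ and the edge $v_ea_3$ say that $\dot p(v_e)$ has inner products $x_i,y_j,0$ with $a_1,a_2,a_3$. This determines $\dot p(v_e)$ and the motions of the links. The remaining edge $v_eb_\gamma$ gives $\alpha_\gamma x_i+\beta_\gamma y_j-\beta_\gamma r_\gamma=0$. This is (\ref{eq:slope}) with $s_\gamma=-\alpha_\gamma/\beta_\gamma$, and these slopes are algebraically independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Lemmas~\ref{lem:slope}, \ref{lem:two} and~\ref{lem:three} reduce Edmonds' problem to (a), and to (b) with $d=3$.

For larger $d$ we use coning \cite{WhCone}. Add a vertex $v^*$ joined to every vertex of $G$, and replace $X$ by $X\cup\{v^*\}$. In a bar-joint realisation of the cone in $\R^{d+1}$, we may assume that $v^*$ is the only vertex at the origin. The motions that fix $v^*$ are then exactly the solutions of (\ref{eq:hom}) for $G$. Moreover, $X\cup\{v^*\}$ lies on a hyperplane if and only if $X$ lies on a hyperplane of the projective $d$-space. Since $\binom{d+2}{2}=\binom{d+1}{2}+d+1$, the new instance in $\R^{d+1}$ has the same answer as the old instance in $\R^d$. The edge count is also preserved.

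For (c), take a class of lines indexed by $I\cup\{0\}$ with normal $a_1$, and a class indexed by $J\cup\{0\}$ with normal $a_2$. For each $\gamma\in\Gamma$ take one further line, with normal $\alpha_\gamma a_1+\beta_\gamma a_2$. For each equation (\ref{eq:slope}), take a point joined to the lines $i$, $j$ and $\gamma$. Subtracting a unique translation makes $\dot r$ vanish on the two lines indexed by $0$. Write $-x_i$, $-y_j$ and $-\beta_\gamma r_\gamma$ for the values of $\dot r$ on the other lines. Eliminating the velocities of the points leaves the slope system with $s_\gamma=-\alpha_\gamma/\beta_\gamma$.

Conversely, each problem asks whether a matrix of integer linear forms in independent indeterminates, possibly with constant entries, has rank at least a given number $r$. In (a) we put the sets on the coordinate axes, in (b) we put $X$ on a coordinate hyperplane, and in (c) the indeterminates are the coordinates of the normals. If the matrix has size $n_1\times n_2$, we may assume that $r\leq\min\{n_1,n_2\}$. Border it with $n_1-r$ columns and $n_2-r$ rows of new indeterminates, with a zero block in the corner. The resulting square matrix is nonsingular if and only if the original matrix has rank at least $r$.
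\end{proof}

\section{Further remarks and open problems}

Some restriction on overlaps is needed in Theorem~\ref{thm:main}. Let $G$ be complete, let $X=\emptyset$, and let $Y_1,\dots,Y_k$ be the lines of a simple matroid of rank three. Then $G$ has an infinitesimally rigid proper realisation if and only if the matroid is representable over $\R$. Deciding this is complete for the existential theory of the reals \cite{KMM}.

Theorem~\ref{thm:hard} is an equivalence and not an unconditional impossibility result. All three problems have randomised polynomial algorithms. What the theorem shows is that a deterministic algorithm for any one of them would solve Edmonds' problem in general.

In our hard instances for two lines, both $G[X]$ and $G[Y]$ have many components. We have not settled the intermediate case in which $X$ is arbitrary and $G[Y]$ has a bounded number of components. The graph $K_{3,3}$ with its two sides on two lines is flexible by \cite{BR}, and any characterisation would have to account for it.

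In $3$-space the natural analogue of connectivity is that $G[X]$ is rigid within its plane. This is the fixed-normal problem for point-plane frameworks discussed in \cite[Section 3]{EJ}. Our reduction does not apply to it, because the normals inside a link must be free to rotate. It is an open problem whether the results of \cite{Graver,Alg} extend to this case.

\end{document}
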